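\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Exp{\mathbb{E}}
\newcommand\ind{\mathbb{I}}
\newcommand\Bb{\mathbb{B}}
\newcommand\Db{\mathbb{D}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Hb{\mathbb{H}}
\newcommand\Tb{\mathbb{T}}
\newcommand\Tc{\mathcal{T}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand\weak{\rightsquigarrow}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Testing Archimedeanity in arbitrary dimension\\ without smoothness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

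\begin{abstract}
We consider the hypothesis that a $d$-variate copula is Archimedean. For every associative copula, the empirical associativity process is shown to converge in $L^p$ to a Gaussian limit, which the ordinary bootstrap estimates consistently. No differentiability is assumed. Combined with an exponential inequality for the diagonal of the empirical copula, this gives a rank test which is consistent against every non-Archimedean copula. Its level is controlled under a tail condition which admits tail dependence coefficients equal to one. This condition is optimal: whenever a consistent rank test keeps its asymptotic level on a class of Archimedean copulas, so does our test with a suitable threshold. No consistent test of any kind keeps its level on all Archimedean copulas.
\end{abstract}

\section{Introduction}

A continuous distribution function $F$ on $\R^d$, $d\ge2$, with margins $F_1,\dots,F_d$ determines a unique copula $C$ through $F(\vect x)=C(F_1(x_1),\dots,F_d(x_d))$ [see \cite{sklar}]. The copula is \emph{Archimedean} if
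\[
C(\vect u)=\psi\big(\varphi(u_1)+\dots+\varphi(u_d)\big),\qquad \vect u\in[0,1]^d,
\]
where $\varphi:[0,1]\to[0,\infty]$ is continuous and strictly decreasing with $\varphi(1)=0$, and $\psi$ is its inverse, extended by zero on $[\varphi(0),\infty]$. Both functions are then convex. Background can be found in \cite{nelsen} and \cite{mcneil}.

For $d=2$, Archimedeanity is equivalent to associativity, $C(x,C(y,z))=C(C(x,y),z)$, together with $C(u,u)<u$ on $(0,1)$ [\cite{ling}; Theorem 4.1.6 in \cite{nelsen}]. \cite{jaworski} tested the first property at a single point. \cite{bdv}, henceforth BDV, tested both properties globally, and we know of no later test with stronger guarantees. Their main theorem establishes weak convergence of an empirical associativity process under the following assumption from \cite{segers}.

\begin{cond}\label{cond:pd}
For $j=1,2$, the bivariate copula $C$ has a continuous partial derivative $\dot C_j$ on $\{\vect u\in[0,1]^2:0<u_j<1\}$.
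\end{cond}

The results of BDV are restricted in three ways. They concern $d=2$ only. They require Condition \ref{cond:pd}, under the null hypothesis and under the alternative. This excludes every Archimedean copula for which $\psi$ has a corner, such as $\varphi(t)=(1-t)^\theta$. It also excludes every copula with $C(q,q)=q$ for some $q\in(0,1)$, because then $C(u,q)=\min(u,q)$. Finally, the level is controlled only if both tail dependence coefficients exist and are less than one.

The present paper removes the first two restrictions and determines how far the third can be relaxed. In Section \ref{sec:asso} we prove that the associativity process converges in $L^p$ for \emph{every} associative copula in every dimension. The result is a bootstrap test for associativity which needs no assumption on $C$ and no estimates of derivatives. We also show that the change of norm cannot be avoided: apart from one degenerate case, uniform convergence fails for each bivariate Archimedean copula not covered by BDV. In Section \ref{sec:arch} we obtain a test for Archimedeanity which is consistent against all alternatives. Along the way we prove the conjecture of BDV that their diagonal statistic is of order $O_\Prob(1/n)$. Section \ref{sec:opt} characterizes the classes of Archimedean copulas on which a consistent rank test can keep its level, and shows that the full class is out of reach for any test.

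Several ingredients have precedents. The Hadamard differentiability approach to the empirical copula is that of \cite{frw} and \cite{bv}. The idea of passing to $L^p$ for non-smooth copulas is due to \cite{bsv}, who treat the empirical copula process when the derivatives are continuous almost everywhere; see \cite{beare} for a related result on P--P processes. $L^p$ convergence of the empirical copula process is not enough here, because the empirical copula is evaluated at its own values. Moreover, on a set of arguments of positive measure, these values may approach a line along which $C$ is not differentiable. Multivariate versions of Ling's theorem appear in \cite{stup}. The arguments in Section \ref{sec:opt} follow the topological approach to testability of \cite{dembo}. In particular, the Baire category step is the one applied to conditional independence by \cite{boeken} and \cite{suth}.

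\section{Testing Associativity}\label{sec:asso}

\subsection{The test statistic and its asymptotic behavior}

Let $\vect X_1,\dots,\vect X_n$ be an i.i.d.\ sample from $F$. Denote by $G_n$ the empirical distribution function of the vectors $\vect U_i=(F_1(X_{i1}),\dots,F_d(X_{id}))$. Let $\Db$ be the set of distribution functions of probability measures on $[0,1]^d$. For $G\in\Db$ with margins $G_j$, put
\[
\Psi(G)(\vect v)=G\big(G_1^-(v_1),\dots,G_d^-(v_d)\big),\qquad G_j^-(v)=\inf\{s\in[0,1]:G_j(s)\ge v\}.
\]
The empirical copula is $C_n=\Psi(G_n)$. It depends on the ranks only.

If a function $D$ on $[0,1]^d$ is written with fewer than $d$ arguments, \emph{the missing last arguments are equal to one}. Thus $C(x,y)$ is the first bivariate margin of $C$. We write $D^{(j)}(s)$ for the value of $D$ at the point with $j$-th coordinate $s$ and all other coordinates one. For $D:[0,1]^d\to[0,1]$ define
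\begin{align*}
\Phi_1(D)(x,y,z)&=D(x,D(y,z))-D(D(x,y),z),\\
\Phi_2(D)(\vect u)&=D(\vect u)-D(D(u_1,u_2),u_3,\dots,u_d).
\end{align*}
If $d=2$, let $\Phi=\Phi_1$ and $\Tc=[0,1]^3$. If $d\ge3$, regard $\Phi(D)=(\Phi_1(D),\Phi_2(D))$ as one function on the disjoint union $\Tc$ of $[0,1]^3$ and $[0,1]^d$, with Lebesgue measure on each part. We call $C$ \emph{associative} if $\Phi(C)=0$, and we set
\[
\delta(u)=u-C(u,u).
\]

The following representation is classical [\cite{ling}; Section 2.4 in \cite{afs}]. Suppose that $\Phi_1(C)=0$, and let $(q_i,q_i')$ be the at most countably many components of $\{\delta>0\}$. Then $C(x,y)=\min(x,y)$ outside the squares $(q_i,q_i')^2$, and
\begin{equation}\label{ord}
C(x,y)=\psi_i\big(\varphi_i(x)+\varphi_i(y)\big)\quad\text{on }[q_i,q_i']^2.
\end{equation}
Here $\varphi_i:[q_i,q_i']\to[0,\infty]$ is continuous, convex and strictly decreasing with $\varphi_i(q_i')=0$, and $\psi_i$ is its inverse, extended by the value $q_i$. Conversely, every copula of this form is associative.

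If also $\Phi_2(C)=0$, induction on the number of arguments gives $C(\vect u)=u_1*\dots*u_d$, where $x*y=C(x,y)$. Since $\psi(\varphi(\psi(s))+s')=\psi(s+s')$, it follows in every dimension that
\begin{equation}\label{char}
C\text{ is Archimedean}\iff \Phi(C)=0\ \text{ and }\ \delta>0\text{ on }(0,1).
\end{equation}

We study the process and the statistic
\[
\Hb_n=\sqrt n\,\Phi(C_n),\qquad \Tb_n=\int_\Tc\Hb_n^2 ,
\]
which for $d=2$ are those of BDV. Put $\dot C_j=0$ wherever the $j$-th partial derivative does not exist, so that $0\le\dot C_j\le1$. For a function $f$ on $[0,1]^d$, $k\le d$ and $\vect v\in[0,1]^k$, let
\[
\Gamma f(\vect v)=f(\vect v)-\sum_{j=1}^k\dot C_j(\vect v)f^{(j)}(v_j).
\]
Let $\Bb_C$ be the continuous centered Gaussian field with covariance $C(\vect u\wedge\vect v)-C(\vect u)C(\vect v)$, and let $\Gb_C=\Gamma\Bb_C$.

\begin{theorem}\label{thm:conv}
Let $d\ge2$ and $1\le p<\infty$. For every associative copula $C$,
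\[
\Hb_n\weak\Hb_C\quad\text{in }L^p(\Tc).
\]
With $a=C(y,z)$, $b=C(x,y)$ and $\vect u'=(C(u_1,u_2),u_3,\dots,u_d)$, the centered Gaussian limit has the components
\begin{align*}
\Hb_{C,1}(x,y,z)&=\Gb_C(x,a)+\dot C_2(x,a)\Gb_C(y,z)-\Gb_C(b,z)-\dot C_1(b,z)\Gb_C(x,y),\\
\Hb_{C,2}(\vect u)&=\Gb_C(\vect u)-\Gb_C(\vect u')-\dot C_1(\vect u')\Gb_C(u_1,u_2).
\end{align*}
\end{theorem}

\textbf{Proof.}
Let $\Db_0$ be the linear space of continuous functions $f$ on $[0,1]^d$ with $f(\vect 0)=0$ and
\begin{equation}\label{tangent}
f(\vect u)=f(\vect v)\quad\text{whenever }\vect u\le\vect v\text{ and }C(\vect u)=C(\vect v).
\end{equation}
For each such pair, $\Bb_C(\vect u)-\Bb_C(\vect v)$ has variance zero. Taking a countable dense set of pairs and using continuity, we see that $\Bb_C\in\Db_0$ almost surely.

We prove that $\Lambda=\Phi\circ\Psi:(\Db,\|\cdot\|_\infty)\to L^p(\Tc)$ is Hadamard differentiable at $C$ tangentially to $\Db_0$. The derivative $\Lambda'_Cf$ is given by the formulas in the theorem with $\Gamma f$ in place of $\Gb_C$, so it is linear and bounded. Since $\Lambda(C)=0$ and $\sqrt n(G_n-C)\weak\Bb_C$, the assertion then follows from the delta method [Theorem 3.9.4 in \cite{vw}].

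\emph{Step 1: a bound valid for all copulas.} If $\|G-C\|_\infty\le\eps$, then $|G_j^-(v)-v|\le\eps$ for all $j$ and $v$. Copulas are $1$-Lipschitz in each argument. Therefore $\|\Psi(G)-C\|_\infty\le(d+1)\eps$, and
\begin{equation}\label{lip}
\|\Phi(D)-\Phi(C)\|_\infty\le4\|D-C\|_\infty,\qquad
\|\Lambda(G)-\Phi(C)\|_\infty\le4(d+1)\|G-C\|_\infty .
\end{equation}

Now let $t_n\to0$ and $g_n\to f\in\Db_0$ uniformly, with $\tilde G_n=C+t_ng_n\in\Db$. Changing signs if necessary, assume $t_n>0$. Put $D_n=\Psi(\tilde G_n)$. By \eqref{lip} and dominated convergence, it suffices to show that $t_n^{-1}\Phi(D_n)\to\Lambda_C'f$ almost everywhere.

\emph{Step 2: expansion of $D_n$.} Since $f$ is continuous and $f^{(j)}(0)=0$, each atom of the margin $\tilde G_{nj}$ has mass at most $2t_n\|g_n-f\|_\infty$. Hence $s_n=\tilde G_{nj}^-(v)$ satisfies $s_n+t_ng_n^{(j)}(s_n)=v+o(t_n)$. It follows that $s_n=v-t_nf^{(j)}(v)+o(t_n)$ uniformly in $v\in[0,1]$. The map $\Psi$ commutes with taking margins, because $\tilde G_{nj}(\tilde G_{nj}^-(1))=1$. So for $k\le d$, uniformly in $\vect v\in[0,1]^k$,
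\begin{equation}\label{exp}
D_n(\vect v)=C\Big(\big(v_j-t_nf^{(j)}(v_j)+o(t_n)\big)_{j\le k}\Big)+t_nf(\vect v)+o(t_n).
\end{equation}
By Rademacher's theorem, the $k$-variate margin of $C$ is totally differentiable outside a Borel null set $N_k$, which we take to contain the boundary of $[0,1]^k$. Thus
\begin{equation}\label{exp2}
D_n(\vect v)=C(\vect v)+t_n\Gamma f(\vect v)+o(t_n),\qquad \vect v\notin N_k .
\end{equation}

\emph{Step 3: the composed terms.} Let $2\le k\le d$. We claim that for almost all $(y,z,\vect v)\in[0,1]^{k+1}$, with $a=C(y,z)$,
\begin{equation}\label{comp}
D_n(D_n(y,z),\vect v)=C(a,\vect v)+t_n\big\{\Gamma f(a,\vect v)+\dot C_1(a,\vect v)\Gamma f(y,z)\big\}+o(t_n).
\end{equation}
We may assume that $(y,z)\notin N_2$. Put $\tau=\Gamma f(y,z)-f^{(1)}(a)$. By \eqref{exp} and \eqref{exp2}, the left-hand side of \eqref{comp} equals
\begin{equation}\label{comp2}
C\Big(a+t_n\tau+o(t_n),\ \big(v_j-t_nf^{(j+1)}(v_j)+o(t_n)\big)_{j\le k-1}\Big)+t_nf(a,\vect v)+o(t_n).
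\end{equation}

First consider the pairs $(y,z)$ at which the gradient of the bivariate margin is not zero. By Fubini's theorem, there is a Borel null set $E\subset[0,1]$ such that the section $\{\vect v:(s,\vect v)\in N_k\}$ is null for each $s\notin E$. The function $y\mapsto C(y,z)$ is monotone and absolutely continuous, so substitution gives
\[
\int_0^1\ind_E(C(y,z))\,\dot C_1(y,z)\,dy=0 .
\]
The same holds in the second variable. Hence $a\notin E$ for almost all pairs under consideration, and then $(a,\vect v)\notin N_k$ for almost all $\vect v$. Expanding \eqref{comp2} at $(a,\vect v)$ gives \eqref{comp}.

Next suppose that the gradient at $(y,z)$ is zero. Then $(y,z)$ lies in one of the squares $(q_i,q_i')^2$. Indeed, otherwise $C(y,z)=y$, say, so that $C(y',z)=y'$ for all $y'\le y$ and $\dot C_1(y,z)=1$. Moreover $a=q_i$. For if $a>q_i$, then $\varphi_i(C(y',z))=\varphi_i(y')+\varphi_i(z)$ for $y'$ near $y$. This excludes $\dot C_1(y,z)=0$, because the one-sided derivatives of $\varphi_i$ on $(q_i,q_i')$ are finite and negative.

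Thus $a$ belongs to a fixed countable set, and $C(y,z)=C(a,a)=C(a,1)=C(1,a)=a$. By \eqref{tangent},
\[
\Gamma f(y,z)=f(y,z)=f(a,a)=f^{(1)}(a)=f^{(2)}(a).
\]
Hence $\tau=0$, and no derivative in the first argument is needed in \eqref{comp2}. By Lipschitz continuity, that argument can be replaced by $a$ at the cost of $o(t_n)$. For each of the countably many values of $a$, the Lipschitz function $\vect v\mapsto C(a,\vect v)$ is totally differentiable almost everywhere. Expanding it gives \eqref{comp}, since the two terms containing $\dot C_1(a,\vect v)$ sum to $\dot C_1(a,\vect v)\tau=0$.

The term $D_n(x,D_n(y,z))$ is expanded by the same argument, with $\tau=\Gamma f(y,z)-f^{(2)}(a)$. Together with \eqref{exp2} and $\Phi(C)=0$, these expansions give $t_n^{-1}\Phi(D_n)\to\Lambda'_Cf$ almost everywhere. \qed

\bigskip

To control the level of a test we need to know when the limit vanishes. Call an associative copula \emph{degenerate} if every $\varphi_i$ in \eqref{ord} is affine. For $d=2$, these are $M(\vect u)=\min_ju_j$ and the ordinal sums of copies of $W(x,y)=\max(x+y-1,0)$.

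For $d\ge3$, only $M$ is degenerate. Indeed, $*$ is commutative, so all bivariate margins of $C$ coincide. For $(U_1,\dots,U_d)\sim C$, an affine $\varphi_i$ would force $U_1+U_2=U_1+U_3=U_2+U_3=q_i+q_i'$ on the event $\{q_i<U_1<q_i'\}$, which is impossible. Hence the only degenerate Archimedean copula is $W$ in dimension two.

\begin{prop}\label{prop:deg}
Let $C$ be associative. If $C$ is degenerate, then $\Hb_n=0$ almost surely for all $n$. Otherwise $\Tb_C=\int_\Tc\Hb_C^2$ has a continuous distribution function.
\end{prop}

\textbf{Proof.}
For $C=M$ we have $C_n(\vect u)=\min_j\lceil nu_j\rceil/n$, so $\Phi(C_n)=0$. If $d=2$ and $C$ is degenerate, the ranks split into blocks of consecutive integers, and within each block the second coordinate reverses the order of the first. Thus $C_n(x,y)=\tilde C(\lceil nx\rceil/n,\lceil ny\rceil/n)$, where $\tilde C$ is an ordinal sum of copies of $W$ with end points in $\{0,1/n,\dots,1\}$. The operation $\tilde C$ is associative and preserves this grid, so again $\Phi(C_n)=0$.

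Now let $\varphi=\varphi_i$ be non-affine, and put $\psi=\psi_i$ and $\omega=-\varphi'$. Derivatives of convex functions are taken from the right. For $x,y,z\in(q_i,q_i')$ write $(\xi,\eta,\zeta)=(\varphi(x),\varphi(y),\varphi(z))$, $a=C(y,z)$, $b=C(x,y)$ and $w=C(x,a)$. Suppose that $\xi+\eta+\zeta<\varphi(q_i)$. For almost all such points, $\varphi$ is differentiable at $x,y,z,a,b,w$. The derivatives in Theorem \ref{thm:conv} are then given by $\dot C_j(v_1,v_2)=\omega(v_j)/\omega(C(v_1,v_2))$, and $1/\omega(w)=-\psi'(\xi+\eta+\zeta)$. The terms containing $\Bb_C(x,1)$ and $\Bb_C(1,z)$ cancel, and we obtain
\begin{equation}\label{HR}
\Hb_{C,1}(x,y,z)=\Bb_C(x,a)-\Bb_C(b,z)-\psi'(\xi+\eta+\zeta)\,R(x,y,z),
\end{equation}
where
\begin{align*}
R(x,y,z)={}&\omega(a)\{\Bb_C(y,z)-\Bb_C(1,a)\}+\omega(b)\{\Bb_C(b,1)-\Bb_C(x,y)\}\\
&+\omega(y)\{\Bb_C(1,y)-\Bb_C(y,1)\}.
\end{align*}

Let $(U,V)$ be distributed according to the bivariate margin. Replace each $\Bb_C(u,v)$ by $\ind\{U\le u,V\le v\}$, and denote by $h$ and $\rho$ the random variables obtained in this way from \eqref{HR} and from $R$. They have mean zero, and their variances are those of $\Hb_{C,1}(x,y,z)$ and $R(x,y,z)$. If $\eta<\zeta$, that is $z<y$, then
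\begin{equation}\label{event}
\rho=\omega(a)\quad\text{and}\quad h=\frac{\omega(a)}{\omega(w)}-1\qquad\text{on }\{U\le b,\ a<V\le z\}.
\end{equation}
This event has probability $\psi(\xi+\eta+\zeta)-\psi(\xi+2\eta+\zeta)>0$.

Choose $0<s_1<s_2<\varphi(q_i)$ with $\psi'(s_1)<\psi'(s_2)$. On the non-empty open set where $\eta<\zeta$, $\eta+\zeta<s_1$ and $s_2<\xi+\eta+\zeta<\varphi(q_i)$, we have $\omega(a)\ne\omega(w)$. So $\Hb_{C,1}$ has positive variance on a set of positive measure. By the Karhunen--Lo\`eve expansion, $\Tb_C$ is a weighted sum of independent $\chi_1^2$ variables with at least one positive weight. Its distribution function is therefore continuous. \qed

\bigskip

Under Condition \ref{cond:pd}, BDV prove convergence with respect to the supremum norm. For Archimedean copulas other than $W$, this stronger conclusion holds in no further case.

\begin{prop}\label{prop:sup}
Let $d=2$ and let $C\ne W$ be an Archimedean copula which violates Condition \ref{cond:pd}. Then $\Hb_n$ does not converge weakly in $\ell^\infty([0,1]^3)$.
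\end{prop}

\textbf{Proof.}
The bilinear interpolation of the grid values of $C_n$ is a copula within distance $2/n$ of $C_n$. By \eqref{lip}, $\Hb_n$ is within distance $8/\sqrt n$ of a continuous function. A weak limit in $\ell^\infty([0,1]^3)$ would therefore have continuous paths, and as an element of $L^2$ it would have the law of $\Hb_C$. We show that, almost surely, $\Hb_C$ does not agree almost everywhere with a continuous function.

If $\psi$ were differentiable on $(0,\infty)$, it would be continuously differentiable there by convexity. The formula $\dot C_j(\vect u)=\varphi'(u_j)\psi'(\varphi(u_1)+\varphi(u_2))$ would then imply Condition \ref{cond:pd}. So $\psi'$ has a jump at some $s_0\in(0,\varphi(0)]$. In the notation of the previous proof, we select a point with $\xi+\eta+\zeta=s_0$ such that $\psi$ is differentiable at $\eta$, $\eta+\zeta$ and $\xi+\eta$. Almost all points of this triangle qualify.

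If $s_0<\varphi(0)$, we require in addition that $\eta<\zeta$. Then $\operatorname{Var}\rho>0$ by \eqref{event}. If $s_0=\varphi(0)$, we require that $\psi'(\eta)\ne\psi'(\eta+\zeta)$, which is possible because $C\ne W$. Then $\rho=\omega(y)-\omega(a)\ne0$ on the event $\{U>\max(x,y),V\le a\}$. This event has probability $a-C(\max(x,y),a)>0$, so again $\operatorname{Var}\rho>0$.

In both cases $R$ is almost surely continuous and non-zero at the selected point. Formula \eqref{HR} holds almost everywhere in a neighbourhood of it, as both sides vanish where $\xi+\eta+\zeta>\varphi(0)$. The essential limits of $\Hb_C$ from the two sides of the surface $\xi+\eta+\zeta=s_0$ thus differ by $\{\psi'(s_0+)-\psi'(s_0-)\}R\ne0$. \qed

\subsection{A bootstrap approximation}

Draw $n$ observations with replacement from the sample. Let $G_n^*$ be the empirical distribution function of the corresponding $\vect U_i$, and let $C_n^*=\Psi(G_n^*)$. This is a function of the ranks and the resampling counts. Define
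\[
\Hb_n^*=\sqrt n\{\Phi(C_n^*)-\Phi(C_n)\},\qquad \Tb_n^*=\int_\Tc(\Hb_n^*)^2 .
\]
For $\alpha\in(0,1)$, let $c_n^*$ be the $(1-\alpha)$-quantile of $\Tb_n^*$ given the data.

\begin{theorem}\label{thm:boot}
Let $d\ge2$.
\begin{enumerate}
\item[a)] For every associative $C$ and $1\le p<\infty$, the conditional law of $\Hb_n^*$ given the data converges weakly in $L^p(\Tc)$, in probability, to the law of $\Hb_C$. If $C$ is not degenerate, then $\Prob(\Tb_n>c_n^*)\to\alpha$. If $C$ is degenerate, this probability is zero.
\item[b)] For every non-associative $C$, $\Prob(\Tb_n>c_n^*)\to1$.
\end{enumerate}
\end{theorem}

\textbf{Proof.}
Conditionally on the data, $\sqrt n(G_n^*-G_n)$ converges weakly to $\Bb_C$ in probability [Theorem 3.6.1 in \cite{vw}]. The delta method for the bootstrap [Theorem 3.9.11 there] transfers this convergence to any map which is Hadamard differentiable tangentially to a subspace carrying $\Bb_C$. Applied to $\Lambda$, it gives the first claim.

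In particular, $\Tb_n$ and, conditionally, $\Tb_n^*$ both converge in distribution to $\Tb_C$. If the distribution function of $\Tb_C$ is continuous, this implies $\Prob(\Tb_n>c_n^*)\to\alpha$ [Lemma 23.3 in \cite{vdv}]. So the rest of a) follows from Proposition \ref{prop:deg}.

For an arbitrary copula, \eqref{lip} gives
\[
\|\Hb_n^*\|_\infty\le4(d+1)\sqrt n\,\big(\|G_n^*-C\|_\infty+\|G_n-C\|_\infty\big)=O_\Prob(1).
\]
Hence $c_n^*=O_\Prob(1)$. Likewise $\Tb_n^{1/2}\ge\sqrt n\|\Phi(C)\|_2-O_\Prob(1)$. If $C$ is not associative, the continuous function $\Phi(C)$ has positive norm, and b) follows. \qed

\section{Testing Archimedeanity}\label{sec:arch}

By \eqref{char}, it remains to detect zeros of $\delta$ in $(0,1)$. As in BDV, we use the points at which the diagonal of $C_n$ meets the identity. Let
\[
K_n=\max\big\{\min(k,n-k):\ 0\le k\le n,\ C_n(k/n,k/n)=k/n\big\}.
\]
For $d=2$, the statistic of BDV is $A_n=(K_n/n)(1-K_n/n)$. They show that $A_n=o_\Prob(n^{-\beta})$ for $\beta<1/2$ under their assumptions, remark that this extends to $\beta<3/4$, and conjecture that $A_n=O_\Prob(1/n)$. Put
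\[
\Delta_C(\eps)=\min_{\eps\le u\le1-\eps}\delta(u),\qquad 0<\eps\le1/2 .
\]
This function is non-decreasing, and it is positive if $C$ is Archimedean.

\begin{prop}\label{prop:cut}
Let $C$ be any copula, let $m$ be an integer with $1\le m\le n/2$, and let $\eps=m/(2n)$.
\begin{enumerate}
\item[a)] If $\Delta=\Delta_C(\eps)>0$, then
\[
\Prob(K_n\ge m)\le3e^{-m/6}+\frac6\Delta\,e^{-n\Delta/2}.
\]
\item[b)] If $\delta(u)\ge\kappa\min(u,1-u)$ for all $u$ and some $\kappa\in(0,1]$, then
\[
\Prob(K_n\ge m)\le3e^{-m/6}+\frac{12}\kappa\sum_{j\ge0}e^{-\kappa2^jm/4}.
\]
\item[c)] If $\delta(q)=0$ for some $q\in(0,1)$, then $\liminf K_n/n\ge\min(q,1-q)$ almost surely.
\end{enumerate}
\end{prop}

\textbf{Proof.}
Write $(U_i,V_i)$ for the first two coordinates of $\vect U_i$. Call $q$ \emph{empty} if at least one of the rectangles $(q,1]\times[0,q]$ and $[0,q]\times(q,1]$ contains none of these pairs. Each of the two rectangles has probability $\delta(q)$.

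Suppose that $K_n\ge m$. For some $k\in[m,n-m]$, the $k$ smallest $U_i$ and the $k$ smallest $V_i$ then carry the same indices. The point $q=\max(U_{k:n},V_{k:n})$ is empty. For instance, if $q=V_{k:n}$, then $V_i\le q$ implies $U_i\le U_{k:n}\le q$.

If $q\notin[\eps,1-\eps]$, then at least $m$ of the $U_i$ are below $\eps$, or at least $m$ of the $U_i$ are above $1-\eps$, or at least $m$ of the $V_i$ are above $1-\eps$. Each count is binomial with mean $m/2$. By Chernoff's inequality,
\begin{equation}\label{cut1}
\Prob(K_n\ge m)\le3e^{-m/6}+\Prob\big(\text{some }q\in[\eps,1-\eps]\text{ is empty}\big).
\end{equation}

Let $J$ be a closed interval of length at most $L$ on which $\delta\ge\gamma>0$. Cover it by at most $\lceil2L/\gamma\rceil$ intervals $[s,s+\gamma/2]$ with $s\in J$. For $q\in[s,s+\gamma/2]$, the rectangle $(q,1]\times[0,q]$ contains $(s+\gamma/2,1]\times[0,s]$, which has probability at least $\delta(s)-\gamma/2\ge\gamma/2$. The same holds for the transposed rectangles. Hence
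\begin{equation}\label{cut2}
\Prob(\text{some }q\in J\text{ is empty})\le2\lceil2L/\gamma\rceil e^{-n\gamma/2}.
\end{equation}

Part a) follows from \eqref{cut1} and \eqref{cut2} with $L=1$ and $\gamma=\Delta$. For b), apply \eqref{cut2} with $L=2^j\eps$ and $\gamma=\kappa2^j\eps$ to the intervals $[2^j\eps,2^{j+1}\eps]\cap[0,1/2]$ and to their reflections about $1/2$.

In c), the events $\{U_i\le q\}$ and $\{V_i\le q\}$ coincide almost surely. So $k=\#\{i:U_i\le q\}$ satisfies $C_n(k/n,k/n)=k/n$, and $k/n\to q$ almost surely. \qed

\begin{remark}\label{rem:conj}
The lower and upper tail dependence coefficients are
\[
\lambda_L=1-\lim_{u\to0}\frac{\delta(u)}u,\qquad \lambda_U=1-\lim_{u\to1}\frac{\delta(u)}{1-u}.
\]
If $C$ is Archimedean and both coefficients exist and are less than one, the assumption of part b) holds. Then $nA_n\le K_n=O_\Prob(1)$, with exponential tails uniformly in $n$. This proves the conjecture of BDV, without Condition \ref{cond:pd}.
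\end{remark}

Fix integers $m_n\to\infty$ with $m_n/n\to0$. We reject the hypothesis of Archimedeanity if
\begin{equation}\label{test}
\Tb_n>c_n^*\qquad\text{or}\qquad K_n\ge m_n .
\end{equation}

\begin{cond}\label{cond:tail}
At least one of the following holds:
\begin{enumerate}
\item[(i)] $\delta(u)\ge\kappa\min(u,1-u)$ for all $u$ and some $\kappa>0$;
\item[(ii)] $\Delta_C(m_n/(2n))\ge2n^{-1}\log n$ for all sufficiently large $n$.
\end{enumerate}
\end{cond}

\begin{theorem}\label{thm:test}
Let $d\ge2$. The rejection probability of the test \eqref{test} converges
\begin{enumerate}
\item[a)] to one for every copula which is not Archimedean;
\item[b)] to $\alpha$ for every Archimedean copula satisfying Condition \ref{cond:tail}, except for $d=2$ and $C=W$, where it converges to zero.
\end{enumerate}
\end{theorem}

\textbf{Proof.}
By \eqref{char}, a non-Archimedean copula is non-associative or has $\delta(q)=0$ for some $q\in(0,1)$. So a) follows from Theorem \ref{thm:boot}\,b) and Proposition \ref{prop:cut}\,c).

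Under (i), $\Prob(K_n\ge m_n)\to0$ by Proposition \ref{prop:cut}\,b). Under (ii), part a) of that proposition bounds this probability by $3e^{-m_n/6}+3/\log n$, because the bound is decreasing in $\Delta$. Theorem \ref{thm:boot}\,a) now gives b). \qed

\begin{remark}
(a) Every null copula covered by BDV satisfies (i), whatever the choice of $m_n$. So do the non-smooth copulas with $\varphi(t)=(1-t)^\theta$, $\theta\ge1$.

(b) For $m_n=\lceil n/\log n\rceil$, condition (ii) holds as soon as $\Delta_C(\eps)\ge e^{-1/(4\eps)}$ for small $\eps$. This single choice covers every Archimedean copula for which $\delta$ is bounded below by a power of $\min(u,1-u)$ near the end points. An example is $\varphi(t)=e^{\theta/t}-e^\theta$, $\theta>0$. Here $\delta(u)\sim u^2\log(2)/\theta$ as $u\to0$, so that $\lambda_L=1$.
\end{remark}

\section{Optimality of the tail condition}\label{sec:opt}

We conclude by showing that the restriction in Theorem \ref{thm:test}\,b) belongs to the testing problem itself. A test is a sequence $(\chi_n)$ of measurable functions of the sample with values in $[0,1]$. It is a \emph{rank test} if it depends only on the coordinatewise ranks, as \eqref{test} does. It is \emph{consistent} if $\Exp_C\chi_n\to1$ for every non-Archimedean $C$. It \emph{has level $\alpha$ on} a class $\mathcal A_0$ if $\limsup_n\Exp_C\chi_n\le\alpha$ for each $C\in\mathcal A_0$.

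\begin{theorem}\label{thm:iff}
Let $d\ge2$ and $\alpha\in(0,1)$. For any class $\mathcal A_0$ of $d$-variate Archimedean copulas, the following are equivalent.
\begin{enumerate}
\item[a)] Some consistent rank test has level $\alpha$ on $\mathcal A_0$.
\item[b)] There is a non-decreasing function $g:(0,1/2]\to(0,\infty)$ such that each $C\in\mathcal A_0$ satisfies $\Delta_C(\eps)\ge g(\eps)$ for all $\eps$ below some $\eps_0(C)>0$.
\item[c)] For some choice of $m_n\to\infty$ with $m_n/n\to0$, all members of $\mathcal A_0$ satisfy Condition \ref{cond:tail}. In particular, the test \eqref{test} is consistent and has level $\alpha$ on $\mathcal A_0$.
\end{enumerate}
\end{theorem}

\textbf{Proof.}
By Theorem \ref{thm:test}, c) implies a). Assume b). Let $\eps_n\to0$ so slowly that $\eps_n\ge n^{-1/2}$ and $g(\eps_n)\ge2n^{-1}\log n$ for large $n$, and put $m_n=\lceil2n\eps_n\rceil$. For $C\in\mathcal A_0$ and large $n$ we have $\Delta_C(m_n/(2n))\ge\Delta_C(\eps_n)\ge g(\eps_n)$. This gives c).

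Assume a). The set of all $d$-variate copulas is compact in the supremum norm, and convergence in this norm implies weak convergence. As a function of $\vect U_1,\dots,\vect U_n$, a rank test is bounded and is continuous at every sample without ties. Ties have probability zero under each copula, so $C\mapsto\Exp_C\chi_n$ is continuous. Fix $\beta\in(\alpha,1)$. The sets
\[
\mathcal K_l=\{C:\ \Exp_C\chi_n\le\beta\text{ for all }n\ge l\}
\]
are compact and increasing, and they cover $\mathcal A_0$. By consistency, they contain only Archimedean copulas. Since $C\mapsto\Delta_C(\eps)$ is continuous,
\[
g(\eps)=\min\{\Delta_C(\eps):C\in\mathcal K_{\lfloor1/\eps\rfloor}\},\qquad\min\emptyset=1,
\]
is positive. It is also non-decreasing. If $C\in\mathcal K_l$, then $\Delta_C(\eps)\ge g(\eps)$ for $\eps\le1/l$, which proves b). \qed

\bigskip

The class of all Archimedean copulas does not have these properties. This remains true for tests which are not based on ranks, even if the margins are known to be uniform.

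\begin{theorem}\label{thm:imp}
Let $d\ge2$, let $\chi_n:[0,1]^{dn}\to[0,1]$ be any sequence of tests, and put
\[
\beta=\inf\big\{\limsup_n\Exp_C\chi_n:\ C\text{ is not Archimedean}\big\}.
\]
Then there is an Archimedean copula $C$, with completely monotone $\psi$, such that $\limsup_n\Exp_C\chi_n\ge\beta$. In particular, no consistent test has level $\alpha<1$ on the class of all Archimedean copulas.
\end{theorem}

\textbf{Proof.}
We construct a family of copulas $C_r$ indexed by the compact metrizable space $\mathcal P=[0,1]^{\mathbb N}$. For $r\in\mathcal P$ and $i,k\ge1$, define $c_{ki}\in[0,\infty]$ by
\[
c_{kk}=1,\qquad c_{ki}=r_k\cdots r_{i-1}\quad(i>k),\qquad c_{ki}=1/(r_i\cdots r_{k-1})\quad(i<k).
\]
Set
\[
\psi_k(s;r)=\sum_{i\ge1}2^{-i}e^{-sc_{ki}},\qquad s>0 .
\]
Let $Z,E_1,\dots,E_d$ be independent, with $\Prob(Z=k)=2^{-k}$ for $k\ge1$ and standard exponential $E_j$. Let $C_r$ be the distribution function of the vector with coordinates $U_j=\psi_Z(E_j;r)$.

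Suppose first that $r$ belongs to $\mathcal P_+=(0,1]^{\mathbb N}$. Put $\theta_i=r_1\cdots r_{i-1}$, $\psi(s)=\sum_i2^{-i}e^{-\theta_is}$ and $\varphi=\psi^{-1}$. Then $U_j=\psi(E_j/\theta_Z)$, and as in the frailty construction of \cite{mo},
\[
C_r(\vect u)=\Exp\exp\Big(-\theta_Z\sum_j\varphi(u_j)\Big)=\psi\Big(\sum_j\varphi(u_j)\Big).
\]
So $C_r$ is Archimedean with completely monotone $\psi$.

Next we show that $r\mapsto C_r$ is continuous in total variation. The coefficients $c_{ki}$ are continuous in $r$. We have $ce^{-sc}\le1/s$, where the left-hand side is read as zero for $c=\infty$. Thus $\psi_k$ and $\partial_s\psi_k$ are jointly continuous on $(0,\infty)\times\mathcal P$. Moreover, $\partial_s\psi_k\le-2^{-k}e^{-s}<0$.

At a point $u=\psi_k(s;r)$, the variable $\psi_k(E_1;r)$ has density $e^{-s}/|\partial_s\psi_k(s;r)|$. As $r'\to r$, the densities for $r'$ therefore converge to that for $r$ pointwise on the range of $\psi_k(\cdot\,;r)$. By Scheff\'e's lemma, the laws converge in total variation. Taking $d$-fold products and mixing over $k$ preserves this convergence. Since $\mathcal P_+$ is dense, every $C_r$ is a copula. Furthermore, $r\mapsto\Exp_{C_r}\chi_n$ is continuous for each $n$.

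Suppose now that $r_l=0$ for some $l$. Then $c_{ki}=0$ for $k\le l<i$, and $c_{ki}=\infty$ for $i\le l<k$. Hence $\psi_k>2^{-l}$ for $k\le l$, and $\psi_k\le2^{-l}$ for $k>l$. The events $\{U_1\le2^{-l}\}$ and $\{U_2\le2^{-l}\}$ both coincide with $\{Z>l\}$. So $\delta(2^{-l})=0$, and $C_r$ is not Archimedean.

The sets
\[
O_l=\{r\in\mathcal P:\ \Exp_{C_r}\chi_n>\beta-1/l\text{ for some }n\ge l\}
\]
are open. By the definition of $\beta$, they contain the dense set $\mathcal P\setminus\mathcal P_+$. The sets $\{r:r_l>0\}$ are open and dense as well. By Baire's theorem, there is an $r\in\mathcal P_+\cap\bigcap_lO_l$, and $C_r$ has the asserted properties. \qed

\begin{remark}
(a) One may give up consistency instead of level. If $m_n=\lceil\eps n\rceil$ for a fixed $\eps\in(0,1/2)$, then by Proposition \ref{prop:cut} the test \eqref{test} has level $\alpha$ on all Archimedean copulas. Its power tends to one whenever $C$ is not associative or $\delta$ has a zero in $(\eps,1-\eps)$.

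(b) All statements on the level are pointwise in $C$, as in BDV. We have not derived the limit law of $nA_n$, and we have not studied the finite sample behavior of the test by simulation.
\end{remark}

\end{document}
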